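\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }
{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbf{C}}

\begin{document}
\title{Instantons, self-dual B-fields and generalized K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Hitchin's theorem that the moduli space of instantons on a compact even generalized K\"ahler $4$-manifold is generalized K\"ahler. When the B-field is chosen to be self-dual, the two gauge-fixing conditions become left and right orthogonality to the gauge orbits for a single bilinear form. The theorem then follows from linear algebra and Cartan's formula.
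\end{abstract}

\section{Introduction}

Generalized K\"ahler geometry, in the form found by Gates, Hull and Ro\v cek \cite{GHR}, concerns a metric $g$ and two orthogonal complex structures $I_+,I_-$ whose torsion $3$-forms are $db$ and $-db$ for some $2$-form $b$. Hitchin \cite{Hit} proved that on a compact $4$-manifold, when $I_+$ and $I_-$ induce the same orientation, this geometry passes to the moduli space ${\mathcal M}$ of instantons. The difficulty is that each complex structure requires its own gauge-fixing condition. One therefore obtains two Hermitian structures on ${\mathcal M}$, and has to show that their metrics are equal and their torsions opposite.

Two ways of doing this are known. Hitchin takes from L\"ubke and Teleman \cite{LT} the two Hermitian structures, together with the fact that the associated connections over ${\mathcal M}$ have curvature of type $(1,1)$. He then compares the torsions by means of a second order equation for the curvature and a cubic integral identity. Recent accounts, based on the earlier proofs, have been given by Witten \cite{Wit} and Papadopoulos \cite{Pap}. The other way, due to Cavalcanti \cite{Cav} and to Bursztyn, Cavalcanti and Gualtieri \cite{BCG}, is by reduction of Courant algebroids. In \cite{BCG} the hypothesis of the reduction theorem is checked by developing generalized K\"ahler Hodge theory with coefficients in the adjoint bundle. Wang \cite{Wang} has interpreted this reduction in topological field theory.

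The purpose of this paper is to give a proof in which the torsions never have to be compared. We begin by making $b$ self-dual. The tensor $g+b$ then defines a bilinear form on the space of connections, and the two horizontal spaces turn out to be the left and right orthogonal complements of the gauge orbit. It follows in one line that they induce the same metric \emph{and the same $2$-form} $\tilde b$ on ${\mathcal M}$. Each complex structure can now be treated on its own, and Cartan's formula shows that its torsion is $\pm d\tilde b$.

We use no curvature formula, no Courant algebroids and no stable bundles, and we assume none of the results of \cite{Hit} or \cite{LT}. What we take for granted is the Hodge decomposition, the Fredholm alternative, the Newlander--Nirenberg theorem and the standard local description of the moduli space.

Several of the ingredients have appeared before. The horizontal spaces are those of \cite{LT}. A self-dual $b$ occurs in \cite{Hit}, where it is brought in after the comparison of torsions to prove exactness, and again in connection with a quotient construction for tori and K3 surfaces. The left and right connections defined by an invariant metric and $2$-form are familiar from quotients of sigma models (see Lindstr\"om, Ro\v cek, von Unge and Zabzine \cite{LRUZ}, and also \cite{Cav,Wang}). Taking the maximal complex subspace of a level set as horizontal space is a standard device for complex quotients \cite{Joy,GPP}. The criterion we use for the torsion is Gualtieri's \cite{Gu}, and the way it descends to the quotient is an elementary instance of the principle behind \cite{Cav,BCG}. Our contribution is to see that, for self-dual $b$, these pieces fit together on the space of instantons and prove the whole theorem.

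Section 2 fixes conventions and collects some facts about Hermitian $4$-manifolds. The proof occupies Section 3. In Section 4 we show that it also covers the case, treated in \cite{Cav,BCG}, where the torsion is closed but not exact.

\section{Bihermitian metrics}

\subsection{Basic properties}

For a Hermitian structure $(g,I)$ we write $\omega(X,Y)=g(IX,Y)$ and $d^c=i(\bar\partial-\partial)$. By a theorem of Gualtieri \cite{Gu}, to give a generalized K\"ahler structure is the same as to give a metric $g$, two integrable orthogonal complex structures $I_\pm$ and a $2$-form $b$ such that
\begin{equation}
d^c_\pm\omega_\pm=\mp h,\qquad h=db.
\label{GK}
\end{equation}
We shall work only with this description. We verify equations of the form (\ref{GK}) by the following criterion.

\begin{lem}\label{criterion}
Let $\omega$ be a real $(1,1)$-form and $H$ a real $3$-form on a complex manifold. Suppose that $\iota_Y\iota_X(H-i\,d\omega)=0$ for all vectors $X,Y$ of type $(1,0)$. Then $H$ has type $(2,1)+(1,2)$ and $d^c\omega=-H$.
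\end{lem}

\begin{prf}
The $(3,0)$ and $(2,1)$ components of $H-i\,d\omega$ vanish, so $H^{3,0}=0$ and $H^{2,1}=i\partial\omega$. Since $H$ is real, $H=i\partial\omega-i\bar\partial\omega$.
\end{prf}

\subsection{Four dimensions}

Let $(g,I)$ be a Hermitian structure on a $4$-manifold, with the complex orientation. A $2$-form $\alpha$ is anti-self-dual if and only if it has type $(1,1)$ and $\omega\wedge\alpha=0$. We let $I$ act on $1$-forms by identifying them with vectors, so that
$$Ia=-a\circ I=i\,a^{0,1}-i\,a^{1,0}.$$
Then
\begin{equation}
{*a}=\omega\wedge Ia,\qquad d\omega\wedge Ia=-d^c\omega\wedge a.
\label{pointwise}
\end{equation}
For the first identity, take an orthonormal coframe with $Ie_1=e_2$ and $Ie_3=e_4$, and put $a=e_1$. In the second, both sides equal $i\partial\omega\wedge a^{0,1}-i\bar\partial\omega\wedge a^{1,0}$.

A generalized K\"ahler $4$-manifold is \emph{even} when $I_+$ and $I_-$ induce the same orientation. The facts above then hold for both complex structures with the same star operator. The equations (\ref{GK}) involve $b$ only through $db$, and we use this freedom at the outset.

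\begin{lem}\label{selfdual}
On a compact oriented Riemannian $4$-manifold, every exact $3$-form $h$ can be written as $db$ with $b$ self-dual.
\end{lem}

\begin{prf}
By the Hodge decomposition $h=dc$ for a unique coexact $2$-form $c$. Then $*c$ is exact, so we can take $b=c+{*c}$.
\end{prf}

\section{Moduli spaces of instantons}

\subsection{The space of connections}

Let $M$ be a compact connected even generalized K\"ahler $4$-manifold. Fix a principal $SU(k)$-bundle over $M$, with adjoint bundle $\lie{g}$. Its connections form an affine space ${\mathcal A}$ modelled on $\Omega^1(M,\lie{g})$. As usual we take connections of Sobolev class $L^2_\ell$ and gauge transformations of class $L^2_{\ell+1}$, with $\ell\ge 3$.

We recall the standard description of the moduli space \cite[\S4.2]{DK}. An anti-self-dual (ASD) connection $A$ gives a \emph{smooth point} if it is irreducible and its Kuranishi map vanishes near the origin. The second condition is automatic when $d_A^+:\Omega^1(M,\lie{g})\rightarrow\Omega^2_+(M,\lie{g})$ is surjective. Such connections form a submanifold ${\mathcal N}\subset{\mathcal A}$, which is a principal bundle
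$$\pi:{\mathcal N}\rightarrow{\mathcal M}$$
over the finite-dimensional manifold ${\mathcal M}$ of smooth points. The structure group is the gauge group modulo the centre of $SU(k)$. The tangent space and the vertical space at $A$ are
$$T_A=\{a\in\Omega^1(M,\lie{g}): d_Aa \text{ is ASD}\},\qquad V_A=d_A\Omega^0(M,\lie{g}),$$
and $d_A$ is injective on $\Omega^0(M,\lie{g})$.

The result to be proved is the following.

\begin{thm}[Hitchin \cite{Hit}]\label{main}
The manifold ${\mathcal M}$ has a natural metric $\tilde g$ and natural integrable orthogonal complex structures $\tilde I_+,\tilde I_-$ whose Hermitian forms satisfy
$$d^c_-\tilde\omega_-=H=-d^c_+\tilde\omega_+ .$$
The $3$-form $H$ is exact, and has type $(2,1)+(1,2)$ for both complex structures.
\end{thm}

From now on $b$ is the self-dual form given by Lemma \ref{selfdual}. On ${\mathcal A}$ we have the complex structures $I_\pm$, acting on $1$-forms, and the bilinear forms
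$$(a,a')=-\int_M\tr(a\wedge{*a'}),\qquad B(a,a')=-\int_M b\wedge\tr(a\wedge a'),$$
$$\Omega_\pm(a,a')=(I_\pm a,a').$$
All of these are gauge-invariant and independent of the point $A$. In particular $B$ and $\Omega_\pm$ are \emph{closed} $2$-forms. Put
$$E_\pm(a,a')=(a,a')\pm B(a,a'),$$
so that $E_-$ is the transpose of $E_+$. Everything is extended complex linearly when we use complex vectors.

\subsection{The horizontal spaces}

Define
\begin{equation}
L_\pm a=d_A{*a}\mp h\wedge a=\omega_\pm\wedge d_A(I_\pm a).
\label{L}
\end{equation}
The second equality follows by applying $d_A$ to ${*a}=\omega_\pm\wedge I_\pm a$ and using (\ref{pointwise}) and (\ref{GK}).

\begin{prp}\label{horizontal}
Fix a sign. For $a\in T_A$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $E_\pm(a,v)=0$ for all $v\in V_A$;
\item[(ii)] $L_\pm a=0$;
\item[(iii)] $I_\pm a\in T_A$.
\end{itemize}
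The vectors satisfying them form the horizontal space ${\mathcal H}_\pm$ of a connection on $\pi:{\mathcal N}\rightarrow{\mathcal M}$.
\end{prp}

\begin{prf}
Since $b$ is self-dual and $d_Aa$ is anti-self-dual, $b\wedge d_Aa=0$. Hence $d_A(b\wedge a)=h\wedge a$, and for $\psi\in\Omega^0(M,\lie{g})$ Stokes' theorem gives
\begin{equation}
B(a,d_A\psi)=\int_M\tr(d_A\psi\wedge b\wedge a)=-\int_M\tr(\psi\, h\wedge a).
\label{B}
\end{equation}
Likewise $(a,d_A\psi)=\int_M\tr(\psi\,d_A{*a})$, so
\begin{equation}
E_\pm(a,d_A\psi)=\int_M\tr(\psi\,L_\pm a).
\label{E}
\end{equation}
Thus (i) is equivalent to (ii).

With respect to $I_\pm$ we have $(d_AI_\pm a)^{0,2}=i\bar\partial_Aa^{0,1}=i(d_Aa)^{0,2}=0$, and the $(2,0)$ part vanishes in the same way. So $d_AI_\pm a$ is ASD if and only if its product with $\omega_\pm$ is zero. By (\ref{L}), this says that (iii) is equivalent to (ii).

The operator $L_\pm d_A$, from sections of class $L^2_{\ell+1}$ to $4$-forms of class $L^2_{\ell-1}$, differs from $d_A{*d_A}$ by a first order term. It is therefore Fredholm of index zero. Putting $a=d_A\psi$ in (\ref{E}) and using the skew-symmetry of $B$, we get
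$$\int_M\tr(\psi\,L_\pm d_A\psi)=(d_A\psi,d_A\psi),$$
so the operator is injective and hence invertible. Then
$$a\mapsto a-d_A(L_\pm d_A)^{-1}L_\pm a$$
projects $T_A$ onto ${\mathcal H}_\pm$ with kernel $V_A$. This projection is gauge-equivariant and depends smoothly on $A$.
\end{prf}

By (iii), ${\mathcal H}_\pm=T_A\cap I_\pm T_A$ is preserved by $I_\pm$. For a vector or vector field $X$ on ${\mathcal M}$, write $X^\pm$ for its lift to ${\mathcal H}_\pm$. We define almost complex structures $\tilde I_\pm$ on ${\mathcal M}$ by
$$(\tilde I_\pm X)^\pm=I_\pm X^\pm.$$

\subsection{The metric and the B-field}

Condition (i) says that $E_+(X^+,v)=0$ and $E_+(v,Y^-)=0$ whenever $v$ is vertical. Since $Y^+-Y^-$ and $X^+-X^-$ are vertical,
$$E_+(X^+,Y^+)=E_+(X^+,Y^-)=E_+(X^-,Y^-).$$
The symmetric and skew-symmetric parts of this identity allow us to define
\begin{equation}
\begin{aligned}
\tilde g(X,Y)&=(X^+,Y^+)=(X^-,Y^-),\\
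\tilde b(X,Y)&=B(X^+,Y^+)=B(X^-,Y^-).
\end{aligned}
\label{gb}
\end{equation}
By gauge invariance these are a Riemannian metric and a $2$-form on ${\mathcal M}$. Both $\tilde I_+$ and $\tilde I_-$ are orthogonal for $\tilde g$, with Hermitian forms
$$\tilde\omega_\pm(X,Y)=\Omega_\pm(X^\pm,Y^\pm).$$
We set $H=d\tilde b$.

\subsection{The bihermitian structure}\label{bihermitian}

Fix a sign, and let $X,Y$ be local complex vector fields on ${\mathcal M}$ of type $(1,0)$ for $\tilde I_\pm$, so that $I_\pm X^\pm=iX^\pm$ and $I_\pm Y^\pm=iY^\pm$.

\begin{lem}\label{integrable}
The bracket $[X,Y]$ has type $(1,0)$, and $[X^\pm,Y^\pm]=[X,Y]^\pm$. In particular $\tilde I_\pm$ is integrable.
\end{lem}

\begin{prf}
Regard $X^\pm$ and $Y^\pm$ as functions on an open set of ${\mathcal N}$ with values in $\Omega^1(M,\lie{g})\otimes\C$. Their values lie in the $i$-eigenspace of $I_\pm$, which is a fixed closed subspace. Because ${\mathcal A}$ is affine, the bracket $[X^\pm,Y^\pm]$ is the difference of two directional derivatives of these functions, so it lies in the same eigenspace. It is also tangent to ${\mathcal N}$, and hence is horizontal by (iii). Since it projects to $[X,Y]$, the first two statements follow. The last is the Newlander--Nirenberg theorem.
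\end{prf}

It remains to find the torsion. Consider the complex $2$-forms
$$\beta=\pm B-i\Omega_\pm\ \text{ on }{\mathcal N},\qquad \tilde\beta=\pm\tilde b-i\tilde\omega_\pm\ \text{ on }{\mathcal M}.$$
By (\ref{gb}), $\beta$ and $\pi^*\tilde\beta$ agree on ${\mathcal H}_\pm$. If $Z$ has type $(1,0)$ then $\Omega_\pm(Z^\pm,\cdot\,)=i(Z^\pm,\cdot\,)$, and so
$$\iota_{Z^\pm}\beta=E_\pm(Z^\pm,\cdot\,).$$
This vanishes on vertical vectors by (i). Hence
\begin{equation}
\iota_{Z^\pm}\beta=\pi^*(\iota_Z\tilde\beta)\qquad\text{for every $Z$ of type $(1,0)$.}
\label{basic}
\end{equation}

Now Cartan's formula gives
$$\iota_Y\iota_X\,d\tilde\beta={\mathcal L}_X(\iota_Y\tilde\beta)-\iota_Y\,d(\iota_X\tilde\beta)-\iota_{[X,Y]}\tilde\beta,$$
and there is the same identity on ${\mathcal N}$ for $\beta$, $X^\pm$ and $Y^\pm$. By Lemma \ref{integrable} we may apply (\ref{basic}) with $Z=X$, $Y$ and $[X,Y]$. It shows that each of the three terms on ${\mathcal N}$ is the pull-back of the corresponding term on ${\mathcal M}$. Therefore
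\begin{equation}
\pi^*(\iota_Y\iota_X\,d\tilde\beta)=\iota_{Y^\pm}\iota_{X^\pm}\,d\beta.
\label{descent}
\end{equation}
But $\beta$ is closed, so $\iota_Y\iota_X(\pm H-i\,d\tilde\omega_\pm)=0$. By Lemma \ref{criterion}, the exact form $H$ has type $(2,1)+(1,2)$ for $\tilde I_\pm$, and $d^c_\pm\tilde\omega_\pm=\mp H$. This completes the proof of Theorem \ref{main}. \hfill$\Box$

\begin{rmk}
By (\ref{L}), $L_\pm a=-\omega_\pm\wedge i(\bar\partial_A-\partial_A)a$. So (ii) is the L\"ubke--Teleman condition $\omega_\pm\wedge d^c_Aa=0$, and the structure $(\tilde g,\tilde I_+,\tilde I_-)$ is the one constructed in \cite{Hit}. By (iii) it depends only on $(g,I_+,I_-)$. The same is true of $\tilde b$, since the form $b$ in the proof of Lemma \ref{selfdual} is determined by $g$ and $h$.
\end{rmk}

\section{Twisted structures}

Suppose finally that $d^c_\pm\omega_\pm=\mp h$ where $h$ is only assumed to be closed. There may now be no form $b$. However, apart from its closedness, which was needed only after (\ref{descent}), we used just two properties of $B$: it is a gauge-invariant $2$-form on ${\mathcal N}$, and it satisfies
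\begin{equation}
B(a,d_A\psi)=-\int_M\tr(\psi\,h\wedge a)\qquad\text{for all }a\in T_A.
\label{twisted}
\end{equation}

Such a form can be built from any connection on ${\mathcal N}\rightarrow{\mathcal M}$, as in \cite{Cav,BCG}. We take (\ref{twisted}) as a definition, and let $B$ vanish on pairs of vectors $L^2$-orthogonal to $V_A$. This is consistent with skew-symmetry on $V_A$, because $\int_M h\wedge d\tr(\psi\psi')=0$.

For fixed $\psi$, the right hand side of (\ref{twisted}) is a constant, and hence closed, $1$-form on ${\mathcal A}$. So if $v$ is the vector field $A\mapsto d_A\psi$, then
$$\iota_v\,dB={\mathcal L}_vB-d\,\iota_vB=0.$$
The invariant form $dB$ is therefore equal to $\pi^*C$ for a closed $3$-form $C$ on ${\mathcal M}$.

The argument of Section 3 is now unchanged as far as (\ref{descent}), where $d\beta=\pm\pi^*C$. Lemma \ref{criterion} then gives $d^c_\pm\tilde\omega_\pm=\mp H$ for the closed form $H=d\tilde b-C$. Thus Theorem \ref{main} holds in the twisted case with ``closed'' in place of ``exact''.

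\end{document}
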